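\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\fI}{\mathfrak I}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\title{Coupled KdV Systems with Arbitrary Functions\\ and the Classification of Their Hamiltonian Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamiltonian pairs that share the dispersionless limit of Ma's $(N+1)$-component coupled KdV systems are classified to all orders. Up to Miura transformations they correspond to $N+1$ arbitrary functions of one variable, and each carries a local bi-Hamiltonian hierarchy. The classification extends to the lift of any semisimple pair by a local Frobenius algebra. The classes of coupled KdV type having a polynomial representative of finite order are determined, and explicit examples are given.
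\end{abstract}

A compatible pair of Hamiltonian operators is among the most dependable sources of commuting flows \cite{Magri}, so it is natural to ask for all pairs of a given kind. When the dispersionless limit is semisimple and has $n$ components, the answer is known: the pairs are labelled by $n$ functions of one variable, the central invariants \cite{LZ05,DLZ,LZ13,CPS}. Triangular systems lie outside this theory, because their limits have Jordan blocks. A basic example is the class of coupled KdV systems found by Ma \cite{Ma}, whose Hamiltonian pair contains arbitrary constants. Two-component limits with a Jordan block have been studied to second order in the dispersion parameter \cite{DLS}, and further examples have been produced by lifting \cite{DLS,CMS}. To our knowledge, no classification to all orders has been published for these limits.

In this paper we replace Ma's constants by arbitrary functions and prove that nothing else occurs. The argument allows Jordan blocks of any size, and it applies to the limits of the perturbation systems \cite{MF} of every semisimple pair. We then construct the hierarchies and decide which of the new coupled KdV pairs can be written as polynomial differential operators of finite order.

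We begin with the operators. Let $A=\R\oplus\m$ be a finite-dimensional commutative associative algebra with unit, where $\m$ is a nilpotent ideal. Write $\bar a\in\R$ for the scalar part of $a\in A$. Let $\tau:A\to\R$ be a linear form such that the pairing $\tau(ab)$ is nondegenerate. Gradients with respect to $A$-valued fields are defined by this pairing.

For $A=\R[z]/(z^{N+1})$, with $\tau$ the coefficient of $z^N$ and $u=\sum u_kz^k$, the matrix operators of \cite{Ma} are
\[
J=\alpha\p,\qquad M=c\p^3+d\p+2u_x+4u\p,\qquad \p=\p/\p x,\quad \alpha,c,d\in A,\quad\bar\alpha\ne0 .
\]
Take $(4u+d)/\alpha$ as the new field, $\tau(\alpha\,\cdot)/16$ as the new form and $c/\alpha$ as the new $c$. The operators become the values at $\ep=1$ of
\begin{equation}\label{ma}
J=\p,\qquad M=u\p+\tfrac12u_x+\ep^2c\,\p^3 .
\end{equation}

More generally, let $U=I_1\times\dots\times I_n$ be a product of pairwise disjoint open intervals. Consider a compatible pair of first-order Hamiltonian operators of hydrodynamic type \cite{DN} on $U$, with contravariant metrics
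\begin{equation}\label{ss}
f^i(u)\delta^{ij},\qquad u^if^i(u)\delta^{ij},\qquad f^i\ \text{smooth and nowhere zero}.
\end{equation}
This is a semisimple pair in canonical coordinates. Put $X=\{u\in A^n:\bar u\in U\}$ and $\nu=u-\bar u$. A smooth function on $U$ extends to an $A$-valued function on $X$ by the finite Taylor sum
\[
\phi^A(u)=\sum_\beta\frac{\nu^\beta}{\beta!}\,(\p^\beta_u\phi)(\bar u).
\]
Extension respects sums, products and derivatives. It therefore turns the given pair into a Hamiltonian pair $(J_0,M_0)$ on $X$ with $n\dim A$ real components. This pair is not semisimple if $\m\neq0$. The limit of (\ref{ma}) is the case $n=1$, $U=\R$, $f^1=1$.

Let $w^\alpha$ be real linear coordinates on $A^n$, and give $\p$ degree $1$ and $w^\alpha_s=\p^sw^\alpha$ degree $s$. A \emph{deformation} is a Hamiltonian pair of formal series
\[
J=J_0+\sum_{k\ge1}\ep^kJ_k,\qquad M=M_0+\sum_{k\ge1}\ep^kM_k .
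\]
Here $J_k,M_k$ are real matrix differential operators of degree $k+1$, with coefficients smooth on all of $X$ and polynomial in the derivatives. They are not assumed to respect the multiplication of $A$. Two deformations are \emph{equivalent} if they are related by a Miura transformation $w\mapsto w+\sum_{k\ge1}\ep^kF_k$ with $\deg F_k=k$. A deformation is \emph{normal} if $J=J_0$ and $M_1=0$. It is \emph{$A$-linear} if it is the extension of a pair on $U$ with $A$-valued coefficients.

\begin{thm}\label{main}
(i) Every deformation is equivalent to a normal one. For a normal deformation, let $S^{ij}\in\mathrm{End}_\R A$ be the blocks of the coefficient of $\p^3$ in $M_2$. Then there are functions $c_i\in C^\infty(I_i,A)$ such that
\begin{equation}\label{ci}
S^{ii}(u)=\text{multiplication by } f^i(u)^2c_i(u^i),\qquad u\in U\subset X .
\end{equation}
(ii) The functions $c_1,\dots,c_n$ depend only on the equivalence class, and they determine it.

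\noindent(iii) Every choice of $c_1,\dots,c_n$ occurs, and it occurs for a normal $A$-linear deformation that is even in $\ep$. If all $c_i$ take values in $\m$, this deformation can be chosen polynomial in $\ep$.
\end{thm}

Thus the classes are labelled by $n\dim A$ real functions of one variable. We call the $c_i$ the central invariants. For $A=\R$ they are three times those of \cite{DLZ}. Ma's pairs (\ref{ma}) represent the constant functions.

To prove the theorem we use the standard description of multivectors by odd variables \cite{Getzler,LZ13}. Let $V$ be a space of coefficients on which smooth functions on $X$ and the derivatives $\p/\p w^\alpha$ act. Set
\[
\cA(V)=V\otimes\R[w^\alpha_s\ (s\ge1),\ \theta_{\alpha,s}\ (s\ge0)],\qquad \cF(V)=\cA(V)/\p\cA(V),
\]
where $\theta_{\alpha,s}=\p^s\theta_\alpha$ is odd and has degree $s$. An upper index $p$ denotes the degree in $\theta$, and a lower index $d$ the differential degree.

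The space $\cF=\cF(C^\infty(X))$ carries the Schouten bracket. A skew operator $P$ is identified with $\frac12\int\theta_\alpha P^{\alpha\beta}\theta_\beta\,dx$, and it is Hamiltonian when $[P,P]=0$. Miura transformations act as $\exp\mathrm{ad}\,Y$, where $Y=\sum_{k\ge1}\ep^kY_k$ and $Y_k\in\cF^1_k$. If $\cF_U$ denotes the corresponding space on $U$, the map
\begin{equation}\label{lift}
\cF_U\otimes A\to\cF,\qquad \Big(\int\omega\,dx\Big)\otimes a\mapsto\int\tau(a\,\omega^A)\,dx,
\end{equation}
preserves brackets, since the gradients of the right side are $a$ times the extended gradients of $\int\omega\,dx$ (compare \cite{DLS,CMS}).

Put $d_J=[J_0,\cdot\,]$, $d_M=[M_0,\cdot\,]$ and $P_\la=M_0-\la J_0$. The differential $d_\la=d_M-\la d_J$ is induced by the odd derivation $D$ of $\cA$ that commutes with $\p$ and satisfies
\[
Dw^\alpha=\delta P_\la/\delta\theta_\alpha,\qquad D\theta_\alpha=\delta P_\la/\delta w^\alpha .
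\]
It has bidegree $(1,1)$. Write $H^p_d(V)$ and $\cH^p_d(V)$ for the cohomology of $\cA(V)$ and $\cF(V)$. Since $\p$ is injective in positive $\theta$-degree, there is an exact sequence
\begin{equation}\label{les}
H^p_d(V)\to\cH^p_d(V)\to H^{p+1}_d(V)\to H^{p+1}_{d+1}(V).
\end{equation}

We need the cohomology for $R=C^\infty(X)[\la]$, and we obtain it by expanding at each eigenvalue. Fix $i$, put $v=\bar u^i-\la$, and let $X_i$ be the range of $\nu$ and of the $\bar u^j$ with $j\ne i$. Define
\[
R_i=C^\infty(I_i\times X_i)[[v]].
\]
Here $\la$ is the coordinate on $I_i$, and $\p/\p\bar u^i$ acts as $\p/\p v$. Taylor expansion gives a map $R\to\bigoplus_iR_i$.

The polynomial $\pi=\prod_i(\bar u^i-\la)$ is not a zero divisor on either side. By Lagrange interpolation the map is bijective modulo $\pi$. Its kernel therefore lies in $\bigcap_k\pi^kR=0$, and we have an exact sequence
\begin{equation}\label{ses}
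0\to R\to\bigoplus_iR_i\to Q\to0 .
\end{equation}
By the snake lemma, $\pi$ acts bijectively on $Q$. So $Q$ is a module over $R[1/\pi]$, and over this ring the metric $g_\la$ of $P_\la$ is invertible. Let $\nabla$ be its flat Levi-Civita connection.

\begin{lem}\label{koszul}
The group $H^p_d(Q)$ vanishes for $d>p$. For $d\le p$ it is the $d$-th cohomology of the de Rham complex of $\nabla$ with coefficients in $Q\otimes\Lambda^{p-d}TX$.
\end{lem}

\begin{proof}
Put $\xi^\alpha=Dw^\alpha=g_\la^{\alpha\beta}\theta_{\beta,1}+\cdots$. Since $g_\la$ is invertible, the elements $\theta_\alpha$, $\xi^\alpha_s=\p^s\xi^\alpha$ $(s\ge0)$ and $w^\alpha_s$ $(s\ge1)$ are free generators over $R[1/\pi]$. They satisfy
\[
Dw^\alpha_s=\xi^\alpha_s,\qquad D\xi^\alpha_s=0,\qquad D\theta_\gamma=\Gamma^\beta_{\alpha\gamma}\xi^\alpha\theta_\beta,
\]
where $\Gamma$ denotes the Christoffel symbols. The last identity holds because $D\theta=0$ in flat coordinates and $\theta_\gamma$ transforms as $\p/\p w^\gamma$.

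The pairs $(w_s,\xi_s)$ with $s\ge1$ generate a tensor factor whose cohomology is $\R$. The other factor is the stated de Rham complex, with $\xi^\alpha$ in the role of $dw^\alpha$.
\end{proof}

The same proof applies to $J_0$ alone, with coefficients in $C^\infty(X)$. Since $X$ is convex, (\ref{les}) then gives the known result \cite{Getzler,DMS}
\begin{equation}\label{getz}
H^p_d(\cF,d_J)=0,\qquad d\ge1 .
\end{equation}
It holds likewise for $P_\la$ at any real $\la\notin\bigcup I_i$, and for $J_0=\p$ with polynomial coefficients.

Next we bring the pencil to a simple form over $R_i$. Below, the components of an $A$-valued quantity mean its coordinates in a real basis of $A$.

\begin{lem}\label{split}
There are elements $y$ and $t^j$ $(j\ne i)$ of $R_i\otimes A$ whose components have an invertible Jacobian matrix over $R_i$, and in terms of which
\begin{equation}\label{nf}
P_\la=(y\p+\tfrac12y_x)\oplus\bigoplus_{j\ne i}\eta_j\p,\qquad\eta_j=\pm1 .
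\end{equation}
The element $y$ is $u^i-\la$ times a unit, and this unit equals $1/f^i$ at $v=0$, $\nu=0$.

Let $\fI\subset R_i$ be the ideal generated by the components of $y$. Let $\cE$ be the vector field with $\cE y=y$ and $\cE t^j=0$. Then $\cE+\mu$ is bijective on $R_i$ for $\mu>0$, and on $\fI$ for $\mu>-1$.
\end{lem}

\begin{proof}
First let $A=\R$. For $\la\in I_i$, substitute $u^i=\la+s^2$. The covariant metric of $P_\la$ becomes
\[
\frac{4\,ds^2}{f^i}+\sum_{j\ne i}\frac{(du^j)^2}{(u^j-\la)f^j}.
\]
This is smooth and nondegenerate on a box symmetric under $s\mapsto-s$. It is flat for $s\neq0$, hence flat everywhere.

Choose a base point on $s=0$, independent of $\la$, and normalize the coordinate coframe there. Transport it in parallel and integrate it with zero initial values. This gives functions $t^1,\dots,t^n$, smooth in all variables including $\la$, with $g(dt^j,dt^k)=\eta_j\delta^{jk}$. The reflection in $s$ is an isometry fixing the base point. Hence $t^i$ is odd in $s$ and the other $t^j$ are even.

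It follows that $y=\eta_i(t^i)^2/4$ and the $t^j$ with $j\ne i$ have Taylor series in $v=s^2$. The equation $g(dt^i,dt^i)=\eta_i$ gives $y=v/f^i+O(v^2)$. At $v=0$ the Jacobian matrix of $(y,t^j)$ is block triangular with invertible diagonal blocks. For $s>0$ the operator is $\bigoplus_j\eta_j\p$ in the coordinates $t$, which gives (\ref{nf}). The identity passes to Taylor series. For general $A$, extend these series by the formula for $\phi^A$.

It remains to study $\cE$. It is the extension of $y\,\p/\p y$, so $\cE\bar u^j\in vR_i$ for all $j$, and $\cE v=v+O(v^2)$. Thus $\cE$ acts on $v^mR_i/v^{m+1}R_i$ as $m+\cE'$, where $\cE'$ is a vector field on $I_i\times X_i$ that moves only $\nu$.

Let $\hat y,\hat t$ be the $\m$-parts of $y,t$ at $v=0$. The map $\nu\mapsto(\hat y,\hat t)$ is an invertible linear map plus terms of degree at least two in $\nu$. Solving successively modulo powers of $\m$ shows that it is a diffeomorphism of $\m^n$, smooth in the parameters. In these coordinates $\cE'$ is the Euler field in $\hat y$. The inverse of $\cE'+\mu$ is
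\[
\phi\mapsto\int_0^1\rho^{\mu-1}\phi(\rho\hat y,\hat t)\,d\rho .
\]
This is valid on all smooth functions if $\mu>0$. It is valid for $\mu>-1$ on the functions vanishing at $\hat y=0$, and these form $\fI/vR_i$. Both assertions follow because $R_i$ is complete in the $v$-adic topology.
\end{proof}

Let $\vt$ and $\zeta$ be the $A$-valued odd variables conjugate to $y$ and $t$. Suppressing the index $j$, we have
\begin{equation}\label{D}
Dy=y\vt_1+\tfrac12y_1\vt,\qquad D\vt=\tfrac12\vt\vt_1,\qquad Dt=\eta\zeta_1,\qquad D\zeta=0 .
\end{equation}

\begin{lem}\label{local}
The group $H^p_d(R_i)$ vanishes for $d>p$ and for $(p,d)=(2,1),(2,2),(3,2)$. Every class in $\cH^2_3(R_i)$ contains exactly one bivector of the form
\begin{equation}\label{rep}
\tfrac12\int\tau\big(c(\la)\,\vt\vt_3\big)\,dx,\qquad c\in C^\infty(I_i,A).
\end{equation}
\end{lem}

\begin{proof}
The pairs $(t_s,\zeta_{s+1})$ with $s\ge1$ generate a tensor factor with cohomology $\R$. We may therefore work in the subcomplex $\cB$ generated over $R_i$ by the components of $y_s$, $\vt_s$, $\zeta$ and $\zeta_1$. The differential preserves $p-d$, and we restrict to $p-d\le1$.

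Let $\iota$ be the $R_i$-linear odd derivation that sends $\vt_1$ to $2\in A$ and kills the other generators. Put $E=D\iota+\iota D$. From (\ref{D}),
\[
E|_{R_i}=2\cE,\qquad Ey_s=(s+2)y_s,\qquad E\vt_s=(s-1)\vt_s,\qquad E\zeta=E\zeta_1=0 .
\]
Consider a monomial of bidegree $(p,d)$ with $a$ factors $y_s$ $(s\ge1)$ and $b$ factors $\zeta$. Then $E$ acts on its coefficient as
\[
2\cE+k,\qquad k=d-p+2a+b\ge2a-1 .
\]

The ideal $\cI\subset\cB$ generated by the components of all $y_s$ with $s\ge0$ is stable under $D$ and $\iota$. In this ideal the coefficient ranges over $R_i$ if $a\ge1$, and over $\fI$ if $a=0$. By Lemma \ref{split}, $E$ is bijective on $\cI$. Since $E$ is homotopic to zero, $\cI$ is acyclic, and we may pass to
\[
\cB/\cI=\cC\otimes\Lambda[\zeta]\otimes\Omega .
\]
Here $\cC$ is the exterior algebra on the components of the $\vt_s$. The last factor $\Omega$ is the de Rham complex of $\prod_{j\ne i}(I_j+\m)$ with smooth parameter $\la\in I_i$, in which $\eta\zeta_1=dt$. Consequently, for $p-d\le1$,
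\begin{equation}\label{kun}
H(R_i)=C^\infty(I_i)\otimes H(\cC)\otimes\Lambda[\zeta].
\end{equation}

On $\cC$ we have $E=d-p$, so $H(\cC)$ is concentrated in $p=d$. We have $H^1_1(\cC)=0$, because $D\tau(a\vt_1)=\frac12\tau(a\vt\vt_2)\ne0$ for $a\neq0$. Also $(\cC/\p\cC)^1_2=0$, so the sequence (\ref{les}) for $\cC$ gives $H^2_2(\cC)=0$. This proves the vanishing statements.

By (\ref{les}) and (\ref{kun}), the inclusion of $C^\infty(I_i)\otimes\cC$ identifies $\cH^2_3(R_i)$ with $C^\infty(I_i)\otimes H^2_3(\cC/\p\cC)$. The latter complex has no coboundaries in this bidegree. Its cochains are $\int h(\vt,\vt_3)\,dx$, with $h$ a symmetric bilinear form on $A$. Such a cochain is closed exactly when
\[
\sum_{\rm cyclic}(k_2-k_1)k_3^3\,h(a_1a_2,a_3)=0\qquad\text{for all } a_l\in A\text{ and } k_1+k_2+k_3=0 .
\]
Setting $k_3=0$ and $a_1=1$ gives $h(a_2,a_3)=h(1,a_2a_3)$. Hence $h(a,b)=\tau(cab)$ for a unique $c\in A$. Conversely, every such form gives a cocycle, since $\vt\vt_1\vt_3=\p(\vt\vt_1\vt_2)$.
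\end{proof}

We now put the pieces together. The groups that control deformations of the pair \cite{DZ,LZ05} are
\[
B^p_d=\big(\cF^p_d\cap\ker d_J\cap\ker d_M\big)\big/\,d_M\big(\cF^{p-1}_{d-1}\cap\ker d_J\big).
\]

\begin{lem}\label{BH}
For $p\ge1$, the group $B^p_d$ vanishes if $d\ge p+2$. Moreover $B^1_2=B^2_2=0$, and
\[
B^2_3\cong\bigoplus_iC^\infty(I_i,A).
\]
This isomorphism sends the class of $M_2$ to the functions in (\ref{ci}).
\end{lem}

\begin{proof}
For $p\ge1$ and $d\ge2$, the natural map $B^p_d\to\cH^p_d(R)$ is bijective \cite{Barakat,LZ13}. Indeed, let $W$ have positive differential degree and degree $m\ge1$ in $\la$, and suppose $d_\la W$ is independent of $\la$. The top coefficient of $W$ is $d_J$-closed, so it equals $d_JZ$ by (\ref{getz}). Then $W+d_\la(\la^{m-1}Z)$ has lower degree in $\la$. Applying this to cocycles proves surjectivity, and applying it to primitives proves injectivity.

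The sequence (\ref{ses}) gives exact sequences
\begin{equation}\label{glue}
H^{p-1}_{d-1}(Q)\to H^p_d(R)\to\bigoplus_iH^p_d(R_i)\to H^p_d(Q).
\end{equation}
By Lemmas \ref{koszul} and \ref{local}, $H^p_d(R)=0$ for $d>p$.

The ordinary de Rham complexes with coefficients in $R$ and $R_i$ are exact in positive degrees, by the smooth and formal Poincar\'e lemmas. The same then holds for $Q$, so $H^p_p(Q)=0$ for $p\ge1$. Hence
\[
H^2_2(R)=0,\qquad H^3_3(R)\cong\bigoplus_iH^3_3(R_i).
\]

We also need $H^3_2(R)=0$. For $A=\R$ this is part of \cite[Theorem 2.13]{CKS}, which states that $H^3_2(\cA[\la],D)=0$ for a semisimple pair on a convex domain. Together with $H^2_1(R_i)=0$, it implies $H^2_1(Q)=0$ when $A=\R$.

For general $A$, let $\Psi$ be a local fundamental matrix of parallel vector fields on $U$, and put
\[
G=\Psi^A(u)\Psi(\bar u)^{-1}=\sum_\beta\frac{\nu^\beta}{\beta!}\big((\p_u^\beta\Psi)\Psi^{-1}\big)(\bar u).
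\]
The matrices $(\p_u^\beta\Psi)\Psi^{-1}$ are polynomials in the Christoffel symbols and their derivatives. Thus $G$ is a globally defined unipotent matrix over $R[1/\pi]\otimes A$. Since $\Psi^A$ is parallel on $X$, the matrix $G$ identifies $\nabla$ with the pull-back of $\dim A$ copies of the connection on $U$.

The radial homotopy in $\nu$ acts on forms with coefficients in $R$ and $R_i$, and hence in $Q$. It reduces the de Rham complex of the pull-back to $\dim A$ copies of the complex on $U$. Therefore $H^2_1(Q)=0$ for every $A$, and (\ref{glue}) gives $H^3_2(R)=0$.

Now (\ref{les}) yields all the vanishing statements, together with $\cH^2_3(R)\cong\bigoplus_i\cH^2_3(R_i)$. It remains to identify the function in (\ref{rep}). The coefficient of $\p^3$ in a coboundary $d_\la Y$ has the form $Tg_\la+g_\la T^\dagger$ for some matrix $T$. Its $(i,i)$ block vanishes where $u^i=\la$. At $v=0$, $\nu=0$ we have $\p u^i/\p y=f^i$, so the corresponding block of (\ref{rep}) is $(f^i)^2c(\la)$. This gives (\ref{ci}).
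\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{getz}), successive Miura transformations make $J=J_0$. Then $M_1$ is killed by $d_J$ and $d_M$. Since $B^2_2=0$, it is removed by a transformation preserving $J_0$. In the resulting normal deformation, $M_2$ defines a class in $B^2_3$. This proves (i).

Suppose $\exp\mathrm{ad}\,Y$ relates two normal deformations. The terms of order $\ep$ give $d_JY_1=d_MY_1=0$. The terms of order $\ep^2$ then show that $d_JY_2=0$ and that $M_2$ changes by $\pm d_MY_2$. So the $c_i$ are invariants.

Conversely, take two normal deformations with the same $c_i$ that agree below order $\ep^k$, where $k\ge2$. Their difference at order $\ep^k$ defines a class in $B^2_{k+1}$. This class vanishes by hypothesis if $k=2$, and by Lemma \ref{BH} if $k\ge3$. We remove the difference by $\exp(\ep^k\mathrm{ad}\,Y_k)$ with $d_JY_k=0$. The product of these transformations converges as a formal series, which proves (ii).

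For (iii) we work in $\cF_U\otimes A$. Its groups $B^p_d$ are those for $A=\R$ tensored with $A$. Choose $M_2$ with the prescribed invariants, and put $M_k=0$ for odd $k$. For even $k\ge4$ we must solve
\[
d_JM_k=0,\qquad d_MM_k=-\tfrac12\sum_{j=2}^{k-2}[M_j,M_{k-j}] .
\]
By the Jacobi identity and the earlier equations, the right side is killed by $d_J$ and $d_M$. A solution exists because $B^3_{k+2}=0$. Now apply (\ref{lift}).

If all $c_i$ take values in $\m$, we may choose $M_{2l}\in\cF_U\otimes\m^l$ at every step. The series then terminates.
\end{proof}

We turn to the evolution equations carried by these pairs.

\begin{thm}\label{flows}
Let $(J,M)$ be a deformation. Every flow $Z_0\in\cF^1_1$ preserving $J_0$ and $M_0$ extends uniquely to a flow $Z=\sum\ep^kZ_k$, with $Z_k\in\cF^1_{k+1}$, preserving $J$ and $M$. The extended flows commute. They are Hamiltonian with respect to $J$, and with respect to $M-\la J$ for every real $\la\notin\bigcup I_i$.

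If $n=1$ and $J=\p$, there are local functionals $\tilde H_m$, with $\tilde H_0=\frac12\int\tau(u^2)\,dx$, such that
\begin{equation}\label{hier}
u_{t_m}=K_m=J\frac{\delta\tilde H_m}{\delta u}=M\frac{\delta\tilde H_{m-1}}{\delta u},\qquad m\ge1 .
\end{equation}
The flows $K_m$ are linearly independent, and the $\tilde H_m$ are in involution for both brackets.
\end{thm}

\begin{proof}
We may assume that the deformation is normal, and we take $Z_1=0$. For $k\ge2$ the conditions are
\[
d_JZ_k=0,\qquad d_MZ_k=-\sum_{j=2}^k[M_j,Z_{k-j}] .
\]
The right side defines a class in $B^2_{k+2}=0$, so they can be solved.

By (\ref{getz}), there are no coboundaries in $B^1_d$ for $d\ge2$. Lemma \ref{BH} therefore says that no nonzero vector field of degree at least $2$ preserves both $J_0$ and $M_0$. Apply this to the lowest term of the difference of two extensions, and to the lowest term of a commutator. This gives uniqueness and commutativity. The Hamiltonians are obtained order by order from (\ref{getz}) and its version for $P_\la$.

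For the last part, $K_0=u_x=J\,\delta\tilde H_0/\delta u$ preserves $M$. Suppose that $K_m=J\,\delta\tilde H_m/\delta u$ preserves $M$. Compatibility implies that $K_{m+1}=M\,\delta\tilde H_m/\delta u$ preserves $J$, and it clearly preserves $M$. All its terms have positive degree, so (\ref{getz}) supplies $\tilde H_{m+1}$. Involution follows from (\ref{hier}) by the Lenard--Magri argument \cite{Magri}. Finally, the limit of $K_m$ at $\ep=0$ is a nonzero real multiple of $u^mu_x$, which gives independence.
\end{proof}

So far the operators have been formal series. We now return to the limit of (\ref{ma}), for any $A$, and ask when the series can be made finite. Call a deformation $(\p,M)$ \emph{polynomial} if $M$ is a polynomial in $\ep$, $\p$, $u$ and the derivatives of $u$. For such a pair we may set $\ep=1$. By the polynomial version of (\ref{getz}), every equation in (\ref{hier}) is then a polynomial evolution system of finite order.

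\begin{thm}\label{finite}
Let $J_0=\p$ and $M_0=u\p+\frac12u_x$ on $X=A$. The class with central invariant $c$ contains a polynomial deformation if and only if
\begin{equation}\label{poly}
c(\la)=c_0+\hat c(\la),\qquad c_0\in\R,\quad\hat c\in\m[\la].
\end{equation}
In that case $M$ can be chosen $A$-linear and congruent to $M_0+\ep^2c_0\p^3$ modulo $\m$. For $c_0\ne0$, the scalar part of (\ref{hier}) is then the KdV hierarchy.
\end{thm}

\begin{proof}
Suppose (\ref{poly}) holds. We work with scalar multivectors having polynomial densities and coefficients in $A[\la,\ep]$. The operator
\[
\Pi=M_0-\la J_0+\ep^2c(\la)\p^3
\]
is Hamiltonian, and we shall make it linear in $\la$. Write $\Pi=M-\la J_0+W$, where $M$ is independent of $\la$ and $W$ is divisible by $\la\ep^2$. Assume that $W$ has coefficients in $\m^j$, which is true initially with $j=1$.

Let $\la^kW_k$, with $k\ge1$, be the top term of $W$ modulo $\m^{j+1}$. Since $[W,W]\equiv0$, the coefficient of $\la^{k+1}$ in $[\Pi,\Pi]=0$ gives $[J_0,W_k]\equiv0$ modulo $\m^{j+1}$. By (\ref{getz}), $W_k\equiv[Y,J_0]$ for a polynomial vector field $Y=O(\ep^2)$ with coefficients in $\m^j$.

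The series $\exp(\la^{k-1}\mathrm{ad}\,Y)\Pi$ is finite because $\m$ is nilpotent. Modulo $\m^{j+1}$ it equals
\[
\Pi+\la^{k-1}[Y,M]-\la^k[Y,J_0].
\]
The degree of $W$ modulo $\m^{j+1}$ has therefore dropped. Repeating the step puts $W$ in $\m^{j+1}$, and after finitely many steps $W=0$. We obtain a polynomial pair $(\p,M)$. Nothing has changed modulo $\m$, and the term of order $\ep^2$ has changed by a $d_\la$-coboundary. Hence the central invariant is $c$.

Conversely, let $(\p,M)$ be polynomial. For constant $u$, write $M=\p\,\sigma(u,\ep\p)$. A Miura transformation fixes constant fields and acts on such symbols by
\begin{equation}\label{symb}
\sigma(u,\kappa)\mapsto G(u,\kappa)\,\sigma(u,\kappa)\,G(u,-\kappa)^\dagger,\qquad G=1+O(\kappa),
\end{equation}
where $G$ is the symbol of its linearization. If the transformation preserves $\p$, then $G(u,\kappa)G(u,-\kappa)^\dagger=1$, and (\ref{symb}) is a conjugation.

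By Theorem \ref{main}, for real $u$ the matrix $\sigma$ is conjugate to multiplication by the symbol
\[
\Lambda(u,\kappa)=u+c(u)\kappa^2+O(\kappa^4)
\]
of an $A$-linear representative. Since $u$ is a scalar, $\sigma=u+c(u)\kappa^2+O(\kappa^3)$. Thus $c$ is a polynomial. Taking traces shows that $\bar\Lambda=\mathrm{tr}\,\sigma/\dim A$ is a polynomial in $u$ and $\kappa$.

Now $\bar\Lambda$ is the symbol of a scalar deformation with central invariant $\bar c$. By Lemma \ref{local} and (\ref{les}), $\cH^2_d(R_1)=0$ for $d\ge4$. The pencil of this scalar deformation is therefore Miura equivalent over $R_1$, order by order, to
\[
(u-\la)\p+\tfrac12u_x+\ep^2\bar c(\la)\p^3 .
\]
By (\ref{symb}), $\bar\Lambda-\la$ is divisible by $u-\la+\bar c(\la)\kappa^2$ in $R_1[[\kappa]]$. Hence
\[
\bar\Lambda\big(\la-\bar c(\la)\kappa^2,\kappa\big)=\la .
\]
If two polynomials over the domain $\R[\kappa]$ compose to the identity, both have degree one and an invertible leading coefficient. This forces $\bar c$ to be constant.
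\end{proof}

Some examples will illustrate these results. Take $A=\R[z]/(z^{N+1})$. For $N=0$, Theorem \ref{finite} leaves only the KdV pair and its dispersionless limit.

For $N=1$, put $u=q+zr$ and $\ep=1$, and define
\[
B=c_0\p^3+q\p+\tfrac12q_x,\qquad P_k=\tfrac12\p(\p W_k+W_k\p)\p,
\]
\[
W_0=1,\qquad W_1=c_0\p^2+q,\qquad W_2=W_1^2+c_0q_{xx}.
\]
The Lie derivative of an operator is $L_YP=P'[Y]-Y'P-PY'^\dagger$, where a prime denotes linearization. For $Y_1=-\frac12q_{xx}$ and $Y_2=-\frac12(c_0q_{xxx}+qq_x)_x$, expansion gives
\[
L_{Y_1}\p=P_0,\qquad L_{Y_1}B=L_{Y_2}\p=P_1,\qquad L_{Y_2}B=P_2 .
\]
Thus $P_k=\la P_{k-1}+L_{Y_k}(B-\la\p)$ for $k=1,2$, so $P_k$ is cohomologous to $\la^k\p^3$. For all constants $a_0,a_1,a_2$ we obtain the Hamiltonian pair
\[
J=\begin{bmatrix}0&\p\\ \p&0\end{bmatrix},\qquad
M=\begin{bmatrix}0&B\\ B&r\p+\frac12r_x+a_0P_0+a_1P_1+a_2P_2\end{bmatrix},
\]
whose central invariant is $c_0+z(a_0+a_1\la+a_2\la^2)$. The first system of its hierarchy is
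\begin{align*}
q_t&=c_0q_{xxx}+\tfrac32qq_x,\\
r_t&=c_0r_{xxx}+\tfrac32(qr)_x+a_0q_{xxx}+a_1\big(c_0q_{4x}+qq_{xx}+\tfrac12q_x^2\big)_x\\
&\quad+a_2\big(c_0^2q_{6x}+c_0(2qq_{4x}+4q_xq_{xxx}+3q_{xx}^2)+q^2q_{xx}+qq_x^2\big)_x .
\end{align*}
Its Hamiltonians are $\tilde H_0=\int qr\,dx$ and
\begin{multline*}
\tilde H_1=\int\Big[\tfrac34q^2r-c_0q_xr_x-\tfrac{a_0}2q_x^2+\tfrac{a_1}2\big(c_0q_{xx}^2-qq_x^2\big)\\
-\tfrac{a_2}2\big(c_0^2q_{xxx}^2-2c_0qq_{xx}^2+q^2q_x^2\big)\Big]dx .
\end{multline*}
If $(a_1,a_2)\ne(0,0)$, the pair is not equivalent to any pair (\ref{ma}).

For general $N$, the polynomial classes depend on one constant and $N$ arbitrary real polynomials. The proof of Theorem \ref{finite} constructs each of them in finitely many steps. Ma's systems are obtained when all $N$ polynomials are constant.

It remains to compare these results with earlier work. Pairs built from algebras and constant cocycles were studied in \cite{BN,SS,SZ,BKM,BMS}. With the limit of (\ref{ma}), the third-order pairs of this kind are $(\p+\ep^2b\p^3,\ M_0+\ep^2c\p^3)$ with $b,c\in A$. Their central invariant is $c-\la b$, so they reach only the affine functions. In particular, they do not include the example above when $a_2\ne0$.

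The closest work is that of Della Vedova, Lorenzoni and Savoldi \cite{DLS}. For $N=1$, their case N3, they found that the deformations to second order depend on two functions. They showed that one function is invariant and that the other gives truncated pairs. They also lifted semisimple deformations to the tangent bundle, obtaining at least $n$ functional parameters, and suggested on this evidence that deformations are unobstructed. For these lifts, Theorem \ref{main} shows that there are exactly $2n$ functional parameters, all invariant and all unobstructed. Carlet, Makris and Shadrin \cite{CMS} extended the lift to Frobenius algebras to construct non-semisimple examples. Our theorem supplies the converse for the pairs considered here: every deformation is equivalent to the lift of a pair with $A$-valued coefficients. For $A=\R$ it reduces to the theorems of \cite{LZ05,DLZ,CPS}.

Several of the tools are borrowed. The passage to densities and to polynomials in $\la$ comes from \cite{Barakat,LZ13}, and the final order-by-order arguments are standard \cite{DZ,LZ05}. Lemma \ref{split} is in the spirit of Weinstein's splitting theorem \cite{Weinstein}. The homotopy in Lemma \ref{local} is a smooth-coefficient form of the conformal weight argument of \cite{BDK}, and the same weights appear in \cite{CKS}. The cocycles (\ref{rep}) are those of \cite{BN}. What is new is the use of these tools after completion at an eigenvalue, where the nilpotent directions can be handled together with the eigenvalue itself.

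Two limitations should be noted. The deformations are required to be smooth on all of $X$, including the points with $\nu=0$, and the ray integral in Lemma \ref{split} uses this. We make no claim about deformations singular at those points, or about the limits given by noncommutative Novikov algebras. Also, except where they terminate, the series in $\ep$ are formal, and their convergence has not been studied.

\small
\begin{thebibliography}{99}
\bibitem{Magri} Magri F 1978 {\it J. Math. Phys.} {\bf 19} 1156--1162
\bibitem{LZ05} Liu S Q and Zhang Y 2005 {\it J. Geom. Phys.} {\bf 54} 427--453
\bibitem{DLZ} Dubrovin B, Liu S Q and Zhang Y 2006 {\it Comm. Pure Appl. Math.} {\bf 59} 559--615
\bibitem{LZ13} Liu S Q and Zhang Y 2013 {\it Comm. Math. Phys.} {\bf 324} 897--935
\bibitem{CPS} Carlet G, Posthuma H and Shadrin S 2018 {\it J. Differential Geom.} {\bf 108} 63--89
\bibitem{Ma} Ma W X 1998 {\it J. Phys. A: Math. Gen.} {\bf 31} 7585--7591 (arXiv:solv-int/9803009)
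\bibitem{DLS} Della Vedova A, Lorenzoni P and Savoldi A 2016 {\it Nonlinearity} {\bf 29} 2715 (arXiv:1506.02309)
\bibitem{CMS} Carlet G, Makris D and Shadrin S 2026 Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case, arXiv:2607.22084
\bibitem{MF} Ma W X and Fuchssteiner B 1996 {\it Chaos, Solitons \& Fractals} {\bf 7} 1227--1250
\bibitem{DN} Dubrovin B A and Novikov S P 1983 {\it Soviet Math. Dokl.} {\bf 27} 665--669
\bibitem{Getzler} Getzler E 2002 {\it Duke Math. J.} {\bf 111} 535--560
\bibitem{DMS} Degiovanni L, Magri F and Sciacca V 2005 {\it Comm. Math. Phys.} {\bf 253} 1--24
\bibitem{DZ} Dubrovin B and Zhang Y 2001 Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160
\bibitem{Barakat} Barakat A 2008 {\it Adv. Math.} {\bf 219} 604--632
\bibitem{CKS} Carlet G, Kramer R and Shadrin S 2018 {\it J. \'Ec. polytech. Math.} {\bf 5} 149--175 (arXiv:1611.09134)
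\bibitem{BN} Balinskii A A and Novikov S P 1985 {\it Soviet Math. Dokl.} {\bf 32} 228--231
\bibitem{SS} Strachan I A B and Szablikowski B M 2014 {\it Stud. Appl. Math.} {\bf 133} 84--117
\bibitem{SZ} Strachan I A B and Zuo D 2017 {\it Lett. Math. Phys.} {\bf 107} 997--1026
\bibitem{BKM} Bolsinov A V, Konyaev A Yu and Matveev V S 2023 {\it J. Geom. Anal.} {\bf 33} 193
\bibitem{BMS} B{\l}aszak M, Marciniak K and Szablikowski B M 2026 From pencils of Novikov algebras of St\"ackel type to soliton hierarchies, arXiv:2603.25352
\bibitem{Weinstein} Weinstein A 1983 {\it J. Differential Geom.} {\bf 18} 523--557
\bibitem{BDK} Bakalov B, De Sole A and Kac V G 2020 {\it Selecta Math.} {\bf 26} 50 (arXiv:1903.12059)
\end{thebibliography}
\end{document}
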